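# Extremes and Poisson–Dirichlet localization of branching Lévy processes in a random environment

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a branching Lévy process on $\mathbb Z^d$ whose jump rates decay like $|y|^{-d-\alpha}$ and whose branching rate is a bounded random field. In every stationary ergodic environment, the particle positions, divided by the $1/\alpha$-th power of the population size, converge to an explicit Poisson cluster process. In an i.i.d. environment satisfying a mild tail condition, the population gathers in a few remote colonies. Their relative sizes converge to the Poisson–Dirichlet law with parameter $d/(d+\alpha)$, whatever the law of the environment. The same method gives a stable limit law for the total mass of the parabolic Anderson model with long jumps and a bounded potential.

**AMS Subject Classifications (2020):** Primary 60J80, 60K37; Secondary 60F05, 60G70.

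**Keywords and Phrases:** Branching Lévy process, random environment, extremal process, Poisson–Dirichlet distribution, parabolic Anderson model.

## 1 Introduction

We consider a branching Lévy process on $\mathbb Z^d$, started from one particle, whose branching rate depends on the position. Each particle moves as a Lévy process $\{\xi_t,\mathrm P_x\}$ which jumps from $x$ to $x+y$ at rate $\nu(y)$. A particle at $x$ splits into two at rate $\beta(x)$. The random field $\beta$ is the *environment*, and given $\beta$ the particles behave independently.

We write $\mathbb P_x$ for the law of the process started at $x$ in a fixed environment, and $\mathbb P:=\mathbb P_0$. The joint law of the environment and the process started at $0$ is $\mathbf P$. We use the following notation.

- $\mathcal L_t$ is the set of particles alive at time $t$, and $Z_t$ is their number.
- $\xi^v_t$ is the position of $v\in\mathcal L_t$, and $\mathbb X_t:=\sum_{v\in\mathcal L_t}\delta_{\xi^v_t}$. The natural filtration is $(\mathcal F_t)$.
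- $M_t$ is the largest first coordinate of a particle at time $t$.
- $Z_t^D$ is the number of particles at time $t$ whose ancestral path has stayed in $D$.
- $B(z,r)$ is the closed Euclidean ball, $|\nu|:=\sum_y\nu(y)$ and $\bar\nu(r):=\sum_{|y|>r}\nu(y)$.

Our standing assumptions are the following.

**(H1)** $\nu(y)=\nu(-y)>0$ for $y\neq0$, and $\nu(y)\sim c_*|y|^{-d-\alpha}$ as $|y|\to\infty$, where $c_*,\alpha>0$.

**(H2)** $\beta$ is stationary and ergodic, $0\le\beta\le\bar\beta<\infty$, and $\mathbf E\beta(0)>0$.

For the finer results we also assume:

**(H3)** The $\beta(x)$ are i.i.d. and not constant, and $\mathbf P(\beta(0)\ge\bar\beta-\delta)\ge\delta^{C}$ for some $C$ and all small $\delta>0$.

Periodic environments with a uniform shift satisfy (H2). Non-constant i.i.d. environments with finitely many values, or with a uniform law, satisfy (H3).

Let $\mathcal A$ be the generator of $\xi$ and put $H:=\mathcal A+\beta$. Let $H_D$ be the restriction of $H$ to $\ell^2(D)$, and let $\lambda(D)$ be the top of its spectrum. By ergodicity $\lambda:=\lambda(\mathbb Z^d)$ is deterministic. Testing with indicators of large cubes gives $\lambda\ge\mathbf E\beta(0)>0$. Under (H3) we have $\lambda=\bar\beta$, by Lemma 3.1 below.

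The study of extremes of branching systems with regularly varying steps goes back to Durrett [11]. Bhattacharya, Hazra and Roy [2] obtained the extremal process, and Dyszewski and Gantert [12] treated stretched exponential steps. For branching Lévy processes with a constant rate, Ren, Song and Zhang [23] proved that $\mathbb X_t$, rescaled by about $e^{\lambda t/\alpha}$, converges to a Cox cluster process directed by $W=\lim e^{-\lambda t}Z_t$. Shiozawa [24] studied the maximum of branching stable processes with a localized branching rate. Fisher–KPP fronts with such jumps were studied in [6], and in periodic media in [5]. In all these settings there is a principal eigenfunction and the population has order $e^{\lambda t}$. Under (H3), by contrast, $e^{-\lambda t}Z_t\to0$.

In a random environment the mean of $\mathbb X_t$ solves the parabolic Anderson model; see König [17]. For nearest-neighbour motion, its mass is known to concentrate on a single island for Pareto potentials [18], doubly exponential potentials [4] and hard obstacles [9]. For the particle system itself, Ortgiese and Roberts [21] proved one-point localization in a Pareto environment. Černý and Dalessi [7] proved tightness of the maximum for a branching random walk in a random environment. For long jumps, Molchanov and Zhang [20] and Kaleta and Pietruska-Pałuba [15] studied the logarithmic asymptotics of the mean. Infinitely divisible and stable limits are known for averages of the nearest-neighbour model over very large boxes [1, 14]. We know of no earlier limit law for the total mass, or for its division among islands, when the jumps are long and the potential is bounded.

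The main idea is that one large jump now governs typical particles as well as extremal ones. A typical particle descends from an ancestor that jumped to a remote favourable island. A single founding family never matters, so the size of the colony at $x$ factorizes as $\nu(x)$ times a variable whose law does not depend on $x$. A sum of this form is a LePage series [19]. Its index is determined by $\nu$ alone, so only rough information on the eigenvalues is needed.

### 1.1 Main results

Point measures live on $[-\infty,\infty]^d\setminus\{0\}$ and carry the vague topology. Put $v_\alpha(dx):=c_*|x|^{-d-\alpha}dx$ and
$$\mathcal N_t:=\sum_{v\in\mathcal L_t}\delta_{Z_t^{-1/\alpha}\xi_t^v},\qquad \mathcal N_\infty:=\sum_jT_j\delta_{e_j}.$$
Here $\sum_j\delta_{e_j}$ is a Poisson measure with intensity $\lambda^{-1}v_\alpha$. The $T_j$ are independent of it and i.i.d., with
$$P(T_j=k)=\lambda\int_0^\infty e^{-\lambda r}\,\mathbf P(Z_r=k)\,dr .$$
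All limits and tightness statements refer to $t\to\infty$.

**Theorem 1.1.** *Assume (H1) and (H2). For almost every environment, the following hold under $\mathbb P$.*

1. *Almost surely, $t^{-1}\log Z_t\to\lambda$ and $Z_{t+r}/Z_t\to e^{\lambda r}$ for all $r$. If $a_t$ is a median of $Z_t$, then $Z_t/a_t$ is tight in $(0,\infty)$.*
2. *$\mathcal N_t\overset d\to\mathcal N_\infty$, and $\mathcal N_t$ is asymptotically independent of $Z_t/a_t$.*

For constant $\beta$ we have $Z_t\sim We^{\lambda t}$, and we recover the limit in [23]. Applying part 2 to a half-space gives the following.

**Corollary 1.2.** *For almost every environment and every $x>0$,*
$$\mathbb P\big(M_t\le xZ_t^{1/\alpha}\big)\to\exp\big\{-\lambda^{-1}v_\alpha(\{y:y_1>1\})\,x^{-\alpha}\big\}.$$
*In particular, $M_t/a_t^{1/\alpha}$ is tight in $(0,\infty)$.*

Our main result describes the population that produces these extremes. Put
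$$\theta:=\frac d{d+\alpha},\qquad \bar\alpha:=\alpha\wedge2,\qquad \gamma:=\frac d{d+\bar\alpha}.$$
Let $\Gamma_1<\Gamma_2<\cdots$ be the points of a unit rate Poisson process. Then $S:=\sum_i\Gamma_i^{-1/\theta}$ is positive and $\theta$-stable. The sequence $P_i:=\Gamma_i^{-1/\theta}/S$ has the Poisson–Dirichlet law $\mathrm{PD}(\theta,0)$; see [22].

**Theorem 1.3.** *Assume (H1) and (H3). The following hold under $\mathbf P$, where $o(1)$ tends to zero in probability.*

1. *Both $\log Z_t$ and $\alpha\log M_t$ equal $\lambda t-t^{\gamma+o(1)}$.*
2. *There are a constant $K$ and random sites $z_i=z_i(t)$ such that, for every $n$,*
$$\left(\frac{\mathbb X_t(B(z_i,t^K))}{Z_t}\right)_{i\le n}\overset d\to(P_i)_{i\le n}.$$
*Moreover, $\log|z_i|=t^{\gamma+o(1)}$, and $|z_i-z_j|/t^K\to\infty$ in probability for $i\ne j$.*
3. *Let $\gamma^2<\kappa<\gamma$. On an extension of the probability space there are random variables $A_t$, independent of $\{\beta(x):|x|>\exp(2t^\kappa)\}$, such that*
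$$(Z_t/A_t,\ \mathcal N_t)\overset d\to(S,\ \mathcal N_\infty),$$
*where $S$ and $\mathcal N_\infty$ are independent.*

Since $\sum_iP_i=1$, a bounded number of colonies holds nearly all particles. Two particles chosen uniformly lie in the same colony with probability tending to $E\sum_iP_i^2=\alpha/(d+\alpha)$. By part 3, $\mathbb X_t$ rescaled by $A_t^{1/\alpha}$ converges to a Cox cluster process directed by $S$ in place of $W$.

For the mean, the normalization is deterministic. The function $m_t(x):=\mathbb E\,\mathbb X_t(\{x\})$ solves $\partial_tm=\mathcal Am+\beta m$ with $m_0=\mathbf 1_{\{0\}}$. Its total mass is $U_t:=\mathbb EZ_t$.

**Theorem 1.4.** *Assume (H1) and (H3). Then $G:=\int_0^\infty e^{-\lambda s}U_s\,ds$ is almost surely finite. There are deterministic $b_t$ such that*
$$U_t/b_t\overset d\to GS,$$
*where $S$ is independent of $G$. Part 2 of Theorem 1.3 also holds for $m_t/U_t$ in place of $\mathbb X_t/Z_t$, with possibly different sites.*

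**Remark 1.5.** We do not claim that $A_t$ can be taken deterministic, or that $Z_t/a_t$ converges. The exponent $\gamma$ is familiar from the theory of the mean [10, 15]. The new points are the limit laws and the treatment of the actual particle system.

Sections 2, 3 and 4 prove Theorems 1.1, 1.3 and 1.4, respectively. Section 5 gives an application to the Fisher–KPP equation.

## 2 Proof of Theorem 1.1

### 2.1 Preliminaries

The letters $c,C$ denote positive constants which may change from line to line. "Whp" means with probability tending to one.

The *mass* of a set $\mathcal E$ of paths on $[0,t]$ is the expected number of particles whose ancestral path lies in $\mathcal E$, in a fixed environment. By the many-to-one formula it equals $\mathrm E_x[\exp\int_0^t\beta(\xi_s)ds;\,\mathcal E]$. We use four standard facts.

- Paths staying in $D$ are described by the symmetric kernel $e^{tH_D}$, whose norm on $\ell^2$ is $e^{t\lambda(D)}$.
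- Those that also make a jump in a set $J$ have mass at most $\int_0^te^{sH_D}\nu_Je^{(t-s)H_D}\mathbf 1(x)\,ds$, where $\nu_J(x,y):=\nu(y-x)\mathbf 1_J(y-x)$. We call this *marking* a jump. Several jumps can be marked in the same way.
- For large $t$, paths with more than $t^2$ jumps have mass at most $e^{-t^2}$.
- If $\mathbb X^D$ is the process killed outside $D$, then
$$\mathbb E_x\big[\mathbb X^D_t(f)^2\big]=e^{tH_D}f^2(x)+2\int_0^te^{sH_D}\big[\beta\,(e^{(t-s)H_D}f)^2\big](x)\,ds.\tag{2.1}$$

The first lemma is an analogue for long jumps of a bound of Simon [25].

**Lemma 2.1.** *For all environments, all $D$, $x\in D$ and $t\ge0$,*
$$\mathbb E_xZ_t^D\le C(1+t)^Ce^{\lambda(D)t}.$$

**Proof.** Since $\lambda(D)\ge-|\nu|$, we may assume that $t$ is large. Multiply all masses at time $s$ by $e^{-\lambda(D)s}$, and put
$$\Lambda:=\sup_{s\le t,\,x\in D}e^{-\lambda(D)s}\mathbb E_xZ^D_s<\infty.$$
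Paths with more than $t^2$ jumps contribute at most $1$, and we discard them. Paths with no jump longer than $r_0$ end in $B(x,t^2r_0)$. By Cauchy–Schwarz they contribute at most $C(t^2r_0)^{d/2}$.

Suppose the longest jump has length in $(r,2r]$, and mark it. The mass just before the jump has $\ell^1$ norm at most $\Lambda$. By Young's inequality, the mass just after it has $\ell^2$ norm at most $C\Lambda r^{-d/2-\alpha}$. The normalized semigroup contracts $\ell^2$, and the path ends in $B(x,2t^2r)$. These paths therefore contribute at most $Ct^{d+1}r^{-\alpha}\Lambda$.

Summing over $r=2^kr_0$ gives
$$\Lambda\le1+C(t^2r_0)^{d/2}+Ct^{d+1}r_0^{-\alpha}\Lambda .$$
Take $r_0=t^{(d+2)/\alpha}$. $\square$

**Lemma 2.2.**

1. *Let $R\ge1$, $D\subset B(x,R)$ and $\lambda(D)\ge\lambda/2$. For all $s\ge1$,*
$$\mathbb P_x\big(\mathbb X_s(D)\ge\tfrac12e^{\lambda(D)(s-1)}\big)\ge cR^{-d-\alpha}.$$
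2. *Let $\delta>0$. $\mathbf P$-almost surely, there is a finite $D$ such that $Z_s^D\ge e^{(\lambda-\delta)s}$ for all large $s$.*

**Proof.** Let $\phi\ge0$ be the principal eigenfunction of $H_D$, normalized so that $\max\phi=\phi(z)=1$. Under $\mathbb P_z$, the martingale $e^{-\lambda(D)s}\mathbb X_s^D(\phi)$ has mean one. By (2.1) and $\phi^2\le\phi$, its second moment is at most $1+4\bar\beta/\lambda$. One line of descent from $x$ is at $z$ at time $1$ with probability at least $cR^{-d-\alpha}$. The Paley–Zygmund inequality now gives part 1.

Let $\mathcal E$ be the event in part 2, and put $p(x):=\mathbb P_x(\mathcal E)$. If $\mathcal E$ holds for the descendants of one particle, it holds for the whole process. Choose a finite $D$ with $\lambda(D)>\max(\lambda-\delta,\lambda/2)$. The martingale above has a nonzero limit with positive probability, so $p>0$ everywhere.

Also $p(x)\ge\mathrm E_xp(\xi_1)$. By stationarity both sides have the same $\mathbf P$-mean, so they are equal. Bounded harmonic functions of an irreducible random walk on $\mathbb Z^d$ are constant. Hence $\mathbb P(\mathcal E\mid\mathcal F_s)\ge p(0)>0$ for all $s$, and Lévy's zero–one law gives $p(0)=1$. $\square$

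The next proof adapts the ratio limit argument of Kingman and Orey [16].

**Lemma 2.3.** *For $r,\delta>0$ there is $c>0$ such that, for all large $t$,*
$$\mathbb P\big(|Z_{t+r}-e^{\lambda r}Z_t|>\delta Z_t+e^{(\lambda-c)t}\big)\le e^{-ct}.$$
*This holds uniformly over binary branching processes with total jump rate at most $|\nu|$, branching rate at most $\bar\beta$, and $\sup_x\mathbb E_xZ_s\le C(1+s)^Ce^{\lambda s}$.*

**Proof.** Put $k:=\lambda+|\nu|$ and $N:=(H+|\nu|)/k$. The matrix $N$ has nonnegative entries. If $\pi_a$ is the Poisson law with mean $a$, then
$$u_s(x):=e^{-\lambda s}\mathbb E_xZ_s=\sum_n\pi_{ks}(n)\,N^n\mathbf 1(x).$$
Taking $s=n/k$ shows that $N^n\mathbf 1\le C(1+n)^C$.

Fix $\delta'>0$. If $\eta$ is small and $s$ is large, the ratio
$$\pi_{k(s+r)}(n)/\pi_{ks}(n)=e^{-kr}(1+r/s)^n$$
is within $\delta'$ of $1$ whenever $|n-ks|\le\eta s$. The other values of $n$ contribute exponentially little to $u_s$ and $u_{s+r}$. Thus $|u_{s+r}-u_s|\le\delta'u_s+e^{-cs}$, uniformly in $x$.

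Take $s=t/2$ and sum over $\mathcal L_{t/2}$. After bounding $Z_{t/2}$ by Markov's inequality, we get the required estimate for the conditional means given $\mathcal F_{t/2}$. By (2.1), $\mathbb E_xZ_s^2\le C(1+s)^Ce^{2\lambda s}$. Hence, for $t'\in\{t,t+r\}$,
$$\mathbb E\big(Z_{t'}-\mathbb E[Z_{t'}\mid\mathcal F_{t/2}]\big)^2\le t^Ce^{3\lambda t/2}.\tag{2.2}$$
Chebyshev's inequality finishes the proof. $\square$

### 2.2 Proof of the theorem

**Step 1: growth and tightness.** Lemmas 2.1 and 2.2 give $t^{-1}\log Z_t\to\lambda$. The ratio limit follows from Lemma 2.3, the Borel–Cantelli lemma along fine time grids, and the monotonicity of $Z$. It implies $\int_0^tZ_s\,ds\sim Z_t/\lambda$.

For tightness we argue in the spirit of Dekking and Host [8]. By Lemma 2.2(2), the number of particles at the origin is almost surely unbounded in time. These particles start independent copies of the process. So for each $\delta\in(0,1/2)$ there is $s$ such that, for all $t$ and $n$,
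$$\mathbb P(Z_t\ge n)\ge\delta\quad\Longrightarrow\quad\mathbb P(Z_{t+s}\ge n)\ge1-\delta.$$
Therefore $\mathbb P(Z_{t+s}\ge a_t)\ge1-\delta$ and $\mathbb P(Z_{t-s}>a_t)<\delta$. Together with the ratio limit, this proves part 1.

**Step 2: a bound on the positions.** Put $r:=e^{2\lambda t/(3\alpha)}$. By Lemma 2.1, paths with a jump longer than $r$ have mass at most $t^Ce^{\lambda t/3}$. Paths with two such jumps have mass tending to zero. So all but $o(Z_t)$ particles lie in $B(0,t^2r)$, and whp
$$R_t:=\max_{v\in\mathcal L_t}|\xi_t^v|\le t^2r+J_t,$$
where $J_t$ is the length of the longest jump made by time $t$.

Jumps longer than $x$ have compensator $\bar\nu(x)\int_0^tZ_s\,ds$. Hence, for $y,y'>0$,
$$\mathbb P\big(J_t>ya_t^{1/\alpha}\big)\le\mathbb P\Big(\int_0^tZ_s\,ds>y'a_t\Big)+Cy'y^{-\alpha}.$$
By Step 1, $R_t/Z_t^{1/\alpha}$ is bounded in probability.

**Step 3: a bounded time interval.** Let $g\ge0$ be continuous on $[-\infty,\infty]^d$ and vanish on $B(0,\delta)$. Fix $s>0$ and put
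$$w_h(x):=1-\mathbb E_x\exp\Big\{-\sum_{v\in\mathcal L_s}g(\xi^v_s/h)\Big\},\qquad\Psi(r):=\int\mathbf E\big(1-e^{-Z_rg(y)}\big)\,v_\alpha(dy).$$
For $|x|\le\delta h/4$,
$$w_h(x)\le\mathbb E_x\mathbb X_s\big(B(0,\delta h/2)^c\big)\le C_sh^{-\alpha}.\tag{2.3}$$
We claim that, as $h\to\infty$ and uniformly in $|x|\le h^{5/6}$,
$$h^\alpha w_h(x)=\int_0^s\mathbb E_x[Z_{s-r}]\,\Psi(r)\,dr+o(1).\tag{2.4}$$

The population is dominated by a Yule process. So, outside an event of probability $o(h^{-\alpha})$, the whole system makes at most $h^{1/6}$ jumps by time $s$, and at most one is longer than $h^{2/3}$. Only descendants of that jump can contribute, and they stay within $h^{5/6}$ of its landing site. The compensation formula, (H1) and the uniform continuity of $g$ give
$$w_h(x)=\int_0^s\mathbb E_x[Z_{s-r}]\sum_{y\neq0}c_*|y|^{-d-\alpha}\,\mathbb E_y\big(1-e^{-Z_rg(y/h)}\big)\,dr+o(h^{-\alpha}).$$
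The field $y\mapsto\mathbb E_ye^{-aZ_r}$ is stationary and ergodic. It is locally Lipschitz in $(a,r)$, uniformly in $y$. Apply the ergodic theorem on the $h$-dilates of rational rectangles, for rational $a$ and $r$. It shows that $h^\alpha$ times the sum over $y$ tends to $\Psi(r)$, in almost every environment and for all $g$ and $r$. This proves (2.4).

**Step 4: cutting the tree.** As in [23], we condition at time $t-s$. Put $h:=(e^{\lambda s}Z_{t-s})^{1/\alpha}$, so that $h\sim Z_t^{1/\alpha}$. Then
$$\mathbb E\Big[\exp\Big\{-\sum_{v\in\mathcal L_t}g(\xi_t^v/h)\Big\}\,\Big|\,\mathcal F_{t-s}\Big]=\prod_{v\in\mathcal L_{t-s}}\big(1-w_h(\xi^v_{t-s})\big).\tag{2.5}$$
For $r\le s$, the conditional variance of $Z_{t-r}$ is at most $C_sZ_{t-s}$. So $h^{-\alpha}\mathbb E[Z_{t-r}\mid\mathcal F_{t-s}]$ is bounded and tends to $e^{-\lambda r}$ in probability. By Step 2, (2.3) and (2.4), on the event $\{R_{t-s}\le\delta h/4\}$ the product (2.5) converges in probability to
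$$\exp\Big\{-\int_0^se^{-\lambda r}\Psi(r)\,dr\Big\}.$$

By (2.3), on this event we may replace $h$ by $Z_t^{1/\alpha}$ on the left of (2.5). The event has probability close to one when $s$ is large. As $s\to\infty$, the last display tends to $Ee^{-\mathcal N_\infty(g)}$. This proves the convergence. The conditional limit is deterministic and $Z_t\sim e^{\lambda s}Z_{t-s}$, which gives the asymptotic independence. $\square$

## 3 Proof of Theorem 1.3

We assume (H3) in this section and the next.

### 3.1 The size of the population

Let $\ell:=t^{K_0}$, where $K_0$ is a large constant, and put $\lambda_z:=\lambda(B(z,\ell))$. The following estimates are of a standard kind; compare [3, 13].

**Lemma 3.1.**

1. *For finite $D$ and small $\delta$, $\ \mathbf P(\lambda(D)\ge\bar\beta-\delta)\le|D|\exp(-c\delta^{-d/\bar\alpha})$.*
2. *Almost surely, $\bar\beta-\lambda(B(0,R))=(\log R)^{-\bar\alpha/d+o(1)}$ as $R\to\infty$. In particular, $\lambda=\bar\beta$.*
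3. *For large $t$ and every $D$, $\ \lambda(D)\le\sup_{z\in D}\lambda_z+1/t$.*

**Proof.** (1) Put $V:=\bar\beta-\beta$, and choose $a>0$ with $p:=\mathbf P(V(0)\ge a)>0$. Tile $\mathbb Z^d$ by cubes of side $k$. If $\bar f$ is the average of $f$ over a cube $Q$, then
$$\sum_{x,y\in Q}\nu(x-y)(f(x)-f(y))^2\ge ck^{-\bar\alpha}\sum_Q(f-\bar f)^2.$$
For $\alpha\le2$ this holds because $\nu\ge ck^{-d-\alpha}$ between distinct sites of $Q$. For $\alpha>2$ it is the nearest-neighbour Poincaré inequality.

With probability at least $1-e^{-ck^d}$, a proportion $p/2$ of the sites of $Q$ have $V\ge a$. In that case
$$\sum_Qf^2\le C\sum_Q(f-\bar f)^2+C\sum_QVf^2.$$
If this holds for all cubes meeting $D$, then $\bar\beta-\lambda(D)\ge ck^{-\bar\alpha}$. Choose $k$ to be a small multiple of $\delta^{-1/\bar\alpha}$.

(2) The lower bound follows from part 1 and the Borel–Cantelli lemma. For the upper bound, take $k:=\lfloor(\log R)^{1/d-\delta}\rfloor$. A given cube of side $k$ has $V\le k^{-2}$ throughout with probability at least $k^{-Ck^d}=R^{-o(1)}$. So, almost surely, $B(0,R)$ contains such a cube for all large $R$. A tent function on that cube gives
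$$\bar\beta-\lambda(B(0,R))\le k^{-2}+C\sum_y\nu(y)\big(1\wedge|y|^2k^{-2}\big)=k^{-\bar\alpha+o(1)}.$$

(3) Let $f$ be supported in $D$, with $\|f\|_2=1$. Tile $\mathbb Z^d$ by cubes of side $\lfloor\ell/d\rfloor$. The terms of $\langle f,Hf\rangle$ within single cubes add up to at most $\sup_{z\in D}\lambda_z$. Averaged over translations of the tiling, the remaining terms are at most $C\sum_y\nu(y)(1\wedge|y|/\ell)$. This is at most $1/t$ if $K_0$ is large. $\square$

Define
$$\sigma_z:=(1+|z|)^{-d-\alpha}e^{t\lambda_z},\qquad\Sigma_t:=\sum_z\sigma_z,$$
$$I_\delta:=\{z:\ t^{\gamma-\delta}\le\log|z|\le t^{\gamma+\delta},\ \lambda_z\ge\lambda/2\}.$$
Almost surely, for each small $\delta$ there is $c>0$ such that, for large $t$,
$$\Sigma_t=\exp\{\lambda t-t^{\gamma+o(1)}\},\qquad\sum_{z\notin I_\delta}\sigma_z\le\exp\{\lambda t-t^{\gamma+c}\}.\tag{3.1}$$
To see this, note that $1-\gamma\bar\alpha/d=\gamma$. Parts 2 and 3 of Lemma 3.1, applied to $B(0,\exp t^\gamma)$, give the lower bound on $\Sigma_t$. For $R\ge\ell$, the sites with $|z|>R$ contribute at most $CR^{-\alpha}e^{\lambda t}$, and the others at most $Ce^{t\lambda(B(0,2R))}$. Taking $\log R=t^{\gamma\pm\delta}$ gives the upper bounds.

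The *best site* of a path is a visited site with the largest $\lambda_z$, with ties broken by a fixed rule.

**Lemma 3.2.** *Paths from $0$ on $[0,t]$ with at most $t^2$ jumps and best site $z$ have mass at most $t^C\sigma_z$. Those which also have two jumps longer than $\rho$ have mass at most $t^C\rho^{-\alpha}\sigma_z$. In particular, $U_t\le t^C\Sigma_t$.*

**Proof.** Such paths stay in $D:=\{x:\lambda_x\le\lambda_z\}$. By Lemmas 2.1 and 3.1(3) and by symmetry, all row and column sums of $e^{sH_D}$ are at most $t^Ce^{s\lambda_z}$ for $s\le t$.

Suppose $z\neq0$. Mark the jump that first reaches $z$, and the longest jump up to and including that one. The latter has length at least $|z|/t^2$. So the entries of its kernel $J$ are at most $t^C(1+|z|)^{-d-\alpha}$. For the second assertion, mark also a jump longer than $\rho$ which is different from this longest jump. Its kernel has row and column sums $\bar\nu(\rho)$.

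For nonnegative kernels $F$ and $F'$,
$$(FJF')(0,z)\le\Big(\sum_xF(0,x)\Big)\Big(\sup_{x,y}J(x,y)\Big)\Big(\sum_yF'(y,z)\Big).$$
Apply this up to the visit to $z$, and use row sums afterwards. Then integrate over the marked times, of which there are at most three. For $z=0$, row sums suffice. $\square$

The next lemma shows that the population is much closer to $\Sigma_t$ than to $e^{\lambda t}$.

**Lemma 3.3.** *For almost every environment and every $\delta>0$, whp $Z_t\ge\Sigma_t\exp(-t^{\gamma^2+5\delta})$.*

**Proof.** We may assume that $\delta$ is small. Put $R:=\exp(t^\gamma)$. By Lemma 2.2(2), whp $B(0,R)$ contains at least $R^{3(d+\alpha)/2}$ particles at time $2(d+\alpha)t^\gamma/\lambda$. Apply Lemma 2.2(1) to each of them, with $D=B(0,R)$. By Lemma 3.1(2), whp
$$\mathbb X_t\big(B(0,\exp t^\gamma)\big)\ge\exp\{\lambda t-t^{\gamma+\delta}\}.\tag{3.2}$$

Now let $z\in I_\delta$, and define $s$ by $\lambda s=(d+\alpha)\log|z|+t^{\gamma^2+4\delta}$. Then $s^{\gamma+\delta}\le Ct^{\gamma^2+3\delta}\le\log|z|$. By (3.2) at time $s$, whp $B(0,|z|)$ contains at least $t|z|^{d+\alpha}$ particles at that time. Lemma 2.2(1), with $D=B(z,\ell)$, gives
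$$\mathbb X_t(B(z,\ell))\ge\tfrac12e^{\lambda_z(t-s-1)}\ge c\,\sigma_z\exp(-t^{\gamma^2+4\delta})$$
with probability tending to one, uniformly in $z\in I_\delta$.

By Markov's inequality and (3.1), whp the sites for which this holds carry at least half of $\Sigma_t$. Sum over these sites. Each particle is counted at most $C\ell^d$ times. $\square$

Lemmas 3.2 and 3.3, together with (3.1) and Corollary 1.2, prove part 1 of Theorem 1.3.

### 3.2 One large jump and the proof of the theorem

Fix $\kappa\in(\gamma^2,\gamma)$ and $\varepsilon>0$ with $\gamma-\varepsilon d/\bar\alpha>\kappa$. Put $\rho:=\exp(t^\kappa)$ and $L:=\lfloor\rho^3\rfloor$. A jump is *long* if its length exceeds $\rho$. A site $z$ is *good* if $\lambda_z\ge\lambda-t^{\gamma-1+\varepsilon}$. By Lemma 3.1(1),
$$\mathbf P(z\text{ is good})=o(\rho^{-n})\quad\text{for every }n.\tag{3.3}$$
In particular, whp $B(0,\rho^5)$ contains no good site.

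Tile $\mathbb Z^d$ by cubes of side $L$, called *blocks*, using an independent uniform translation. Let $\mathcal Q$ be the set of blocks disjoint from $B(0,\rho^4)$. Let $z_Q$ maximize $\lambda_z$ over $Q$. A particle in $\mathcal L_t$ is *regular* if its path has the following properties.

- It has at most $t^2$ jumps. Exactly one is long, and it occurs by time $t/2$.
- After the long jump it stays in one block $Q\in\mathcal Q$, at distance at least $\rho$ from $Q^c$.
- It ends in $B(z_Q,t^K)$.

A class of particles is *negligible* if its size is $o(Z_t)$ and its mass is $o(U_t)$, in probability. By Lemma 3.3, a class of mass at most $\rho^{-c}\Sigma_t$ is negligible.

**Lemma 3.4.** *If $K$ is large, the particles that are not regular are negligible. For each $\delta>0$, so are the regular particles with $\log|z_Q|\notin[t^{\gamma-\delta},t^{\gamma+\delta}]$.*

**Proof.** **Step 1.** Discard the paths with more than $t^2$ jumps. By Lemma 3.2, we may also discard those with two long jumps. Paths that avoid all good sites during $[0,t/2]$, or during $[t/2,t]$, have mass at most $t^C\exp\{\lambda t-t^{\gamma+\varepsilon}/2\}$ by Lemmas 2.1 and 3.1(3). We discard them too.

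Each remaining path makes its only long jump by time $t/2$. It lands outside $B(0,\rho^5/2)$ and then stays within $t^2\rho$ of the landing site. That site is within $2t^2\rho$ of another block with probability at most $Ct^2\rho/L$ over the tiling. So the second property fails only for a negligible class, which we discard.

**Step 2.** Call $z$ *crowded* if there is a good site $z'$ with $2\ell<|z'-z|\le dL$. Let $\Sigma^{(z)}$ be the sum of $\sigma_x$ over $x\in z+4dL\mathbb Z^d$. The event that $z$ is crowded is independent of $(\sigma_z,\Sigma^{(z)})$. Hence
$$\mathbf E\Big[\Sigma_t^{-1}\sum_{z\text{ crowded}}\sigma_z\Big]\le\mathbf P(0\text{ is crowded})\sum_z\mathbf E\frac{\sigma_z}{\Sigma^{(z)}}=(4dL)^d\,\mathbf P(0\text{ is crowded}).$$
By (3.3) this is $o(\rho^{-1})$. By Lemma 3.2, we may discard the paths whose best site is crowded.

For every remaining path, all good sites of its final block, including $z_Q$, lie within $2\ell$ of its best site. The second assertion of the lemma now follows from Lemma 3.2 and (3.1).

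**Step 3.** Let $Q$ be a block whose good sites form a set of diameter at most $4\ell$, and let $x\in Q$ be good. For $s\le t$, consider paths from $x$ on $[0,s]$ that stay in $Q$, have at most $t^2$ jumps, and end outside $B(z_Q,t^K)$. Each has a jump longer than $t^{K-3}$. By Lemmas 2.1 and 3.1(3), their mass is at most $t^{C-\alpha K}e^{s\lambda_{z_Q}}$, where $C$ does not depend on $K$.

On the other hand, Lemma 2.2(1) gives $\mathbb E_xZ_s\ge c\ell^{-d-\alpha}e^{s\lambda_{z_Q}}$. For large $K$, the mass above is therefore at most $t^{-1}\mathbb E_xZ_s$.

In the many-to-one formula, apply the strong Markov property at the first visit to a good site after time $t/2$. Given $\mathcal F_{t/2}$, the expected number of remaining particles that violate the third property is at most $t^{-1}\mathbb E[Z_t\mid\mathcal F_{t/2}]$. By (2.2), they are negligible. $\square$

The proof of the following proposition is given in Subsection 3.3.

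**Proposition 3.5.** *Rank the blocks $Q_1,Q_2,\dots$ of $\mathcal Q$ by decreasing $\mathbb X_t(Q)$. On an extension of the probability space there is $A_t$, determined by time $t/2$ and independent of the environment outside $B(0,\rho^2)$, such that for every $n$,*
$$A_t^{-1}\big(Z_t,\mathbb X_t(Q_1),\dots,\mathbb X_t(Q_n)\big)\overset d\to\big(S,\Gamma_1^{-1/\theta},\dots,\Gamma_n^{-1/\theta}\big).$$

**Proof of parts 2 and 3 of Theorem 1.3.** Put $z_i:=z_{Q_i}$. By Proposition 3.5 and Lemma 3.4, the proportion of regular particles in $Q_i$ tends to one. Regular particles lie in $B(z_i,t^K)$ and at distance at least $\rho$ from $Q_i^c$. Thus whp $B(z_i,t^K)\subset Q_i$ and $|z_i-z_j|\ge\rho$, and
$$\mathbb X_t(B(z_i,t^K))=\mathbb X_t(Q_i)+o(Z_t).$$
Lemma 3.4 also gives $\log|z_i|=t^{\gamma+o(1)}$. This proves part 2.

Since $A_t$ is determined by time $t/2$, formula (2.5) remains valid when we also condition on $A_t$. As $Z_t/A_t\sim e^{\lambda s}Z_{t-s}/A_t$, part 3 follows as in Step 4 of Subsection 2.2. $\square$

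### 3.3 Proof of Proposition 3.5

For $Q\in\mathcal Q$ with centre $x_Q$, put $\nu_Q:=c_*|x_Q|^{-d-\alpha}$. Note that $L^d\sum_Q\nu_Q\le C$. Let $c_\theta$ be $c_*^\theta$ times the volume of the unit ball.

**Lemma 3.6.** *Fix the tiling. Let $Y_Q$, $Q\in\mathcal Q$, be i.i.d. copies of a variable $Y\ge0$ whose law depends on $t$ and satisfies $c_\theta EY^\theta=L^d$. Then $\sum_Q\nu_QY_Q$ is bounded in probability. If also $P(Y>1)\le\rho^{-5d}$, this sum and its $n$ largest terms converge jointly in law to $(S,\Gamma_1^{-1/\theta},\dots,\Gamma_n^{-1/\theta})$. Both statements are uniform over such laws and tilings.*

**Proof.** Let $n(r)$ be the number of $Q\in\mathcal Q$ with $|x_Q|<r$. Then $n(r)\le C(r/L)^d$ for all $r$. Therefore
$$\sum_QP(\nu_QY_Q>y)=E\,n\big((c_*Y/y)^{1/(d+\alpha)}\big)\le Cy^{-\theta}.\tag{3.4}$$
In particular, the terms below $\delta$ have total mean at most $C\delta^{1-\theta}$. This and (3.4) give boundedness in probability.

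Under the additional assumption,
$$L^{-d}E\big[Y^\theta;\,Y\le\rho^{5(d+\alpha)}\big]\le2L^{-d}\to0.$$
On $\{Y>\rho^{5(d+\alpha)}\}$, the radius in (3.4) is much larger than $\rho^4$, so the count there is $(1+o(1))c_\theta L^{-d}(Y/y)^\theta$. Hence the left side of (3.4) tends to $y^{-\theta}$, while its largest term tends to zero.

It follows that the points $\nu_QY_Q$ converge on $(0,\infty]$ to the Poisson process $\{\Gamma_i^{-1/\theta}\}$. The bound on the small terms gives joint convergence of the sum. The argument applies along any sequence of laws and tilings, so it is uniform. $\square$

**Proof of Proposition 3.5.**

**Step 1: the core and the colonies.** Put $B_0:=B(0,\rho^2)$. The *core* is the branching process with branching rate $\beta\mathbf 1_{B_0}$ in which long jumps are suppressed. Let $\widetilde Z_s$ be its size. It stays in $B_0$ up to time $t/2$ whp, since leaving requires more than $t^2$ jumps.

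Given the core, let each core particle at $x$ send an *emigrant* to $x+y$ at rate $\nu(y)$, for $|y|>\rho$. Each emigrant starts an independent copy of the original process. At the first emigration on each line of descent, delete the sender, its later descendants and all their later emigrants. While the core is in $B_0$, what remains evolves as $\mathbb X$. We couple the two systems in this way up to time $t/2$.

Put $s_0:=\log t$. For $Q\in\mathcal Q$, consider all emigrants, deleted or not, that land in $Q$ during $[s_0,t/2]$. The *family* of such an emigrant consists of its descendants at time $t$ that have stayed in $Q$. Let $C_Q$ be the total size of these families.

Whp there is no emigration before $s_0$, so every regular particle is counted. The deleted particles that are counted, and whose core ancestor stayed in $B_0$, have mean at most
$$(e^{t\bar\nu(\rho)}-1)U_t\le t^C\rho^{-\alpha}\Sigma_t .$$
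Lemmas 3.3 and 3.4 therefore give, in probability,
$$\sum_{Q\in\mathcal Q}|C_Q-\mathbb X_t(Q)|=o(Z_t),\qquad\sum_{Q\in\mathcal Q}C_Q\sim Z_t.\tag{3.5}$$

Let $r:=\lambda^{-1}\log2$ and $\eta>0$. Whp,
$$e^{\lambda s/2}\le\widetilde Z_s\le te^{\lambda s}\quad(s_0\le s\le t/2),\qquad\widetilde Z_{t/2}\le\exp\{\lambda t/2-t^{\gamma+\varepsilon}/3\},\tag{3.6}$$
$$\widetilde Z_s\le(\tfrac12+\eta)\widetilde Z_{s+r}\quad(s_0\le s\le t/2-r).\tag{3.7}$$
Indeed, $\widetilde Z_s\ge Z_s^{B(0,\rho/2)}$. So, for each $\delta>0$, Lemma 2.2(2) gives $\widetilde Z_s\ge e^{(\lambda-\delta)s}$ throughout $[s_0,t/2]$ whp. Lemma 2.3, applied to the core along a fine time grid, then gives (3.7). The first upper bound in (3.6) holds because $e^{-\lambda s}\widetilde Z_s$ is a supermartingale. The second follows from Lemma 2.1 and Markov's inequality: $B_0$ has no good site, and suppressing long jumps multiplies masses by at most $e^{t\bar\nu(\rho)}\le2$.

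Let $\mathcal G$ be generated by the core, the tiling and the environment in $B_0$. From now on we work on the $\mathcal G$-measurable event where the core stays in $B_0$ up to time $t/2$ and (3.6) holds.

**Step 2: the normalization.** For $q>0$, define
$$w_Q(s,q):=\sum_{x\in Q}\mathbb E_x\big(1-e^{-qZ_s^Q}\big),\qquad\psi_Q(q):=\int_{s_0}^{t/2}\widetilde Z_s\,w_Q(t-s,q)\,ds.$$
Given $\mathcal G$, the functions $\psi_Q$, $Q\in\mathcal Q$, are i.i.d.

Given $\mathcal G$ and the whole environment, emigrants arrive at $x\in Q$ according to a Poisson process. By (H1), its rate is $(1+o(1))\nu_Q\widetilde Z_s$, uniformly in $x$ and $Q$. The $C_Q$ are therefore conditionally independent compound Poisson variables, with Laplace exponents $(1+o(1))\nu_Q\psi_Q$.

A line of descent started near the centre of $Q$ stays in $Q$ up to time $t$ whp. So (3.6) gives $\psi_Q(\infty)\ge e^{ct}$. By continuity and monotonicity, there is a unique $\mathcal G$-measurable $q$ with
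$$c_\theta\,\mathbf E\big[\psi_Q(q)^\theta\mid\mathcal G\big]=L^d.$$
Put $A_t:=1/q$, and put $A_t:=1$ outside the event on which we work. This variable has the measurability and independence properties stated in the proposition.

By Lemma 3.6, $\sum_Q\nu_Q\psi_Q(q)$ is bounded in conditional probability. Thus $\mathbf E[\exp(-q\sum_QC_Q)\mid\mathcal G]\ge c$. By (3.5) and part 1 of Theorem 1.3, whp
$$\sum_QC_Q\ge y_t:=\exp\{\lambda t-t^{\gamma+\varepsilon/2}\}.$$
These two facts imply that whp
$$q\le C/y_t.\tag{3.8}$$

We have $w_Q(s,q)\le qL^de^{s\lambda(Q)}$. If $Q$ has no good site, then (3.6), (3.8) and Lemma 3.1(3) give
$$\psi_Q(q)\le Cqt^2L^d\exp\{\lambda t-t^{\gamma+\varepsilon}/2\}<1.$$
By (3.3), $\mathbf P(\psi_Q(q)>1\mid\mathcal G)\le\rho^{-5d}$. So the limit law of Lemma 3.6 holds for the terms $\nu_Q\psi_Q(q)$ and their sum.

**Step 3: no single family matters.** Since $\beta\le\lambda$ and $e^{\lambda r}=2$, we have $\mathbb E_x[Z^Q_{s+r}\mid\mathcal F_s]\le2Z_s^Q$. Jensen's inequality gives
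$$w_Q(s+r,q)\le w_Q(s,2q).$$
In the integral defining $\psi_Q(q)$, use this inequality and (3.7) on $[s_0,t/2-r]$, and shift time by $r$. Bound the rest of the integral by the first moment. The result is
$$\psi_Q(q)\le(\tfrac12+\eta)\,\psi_Q(2q)+CqL^d\widetilde Z_{t/2}\,e^{\lambda t/2}.$$
By concavity, $\psi_Q(2q)\le2\psi_Q(q)$. Consequently
$$0\le\Delta:=\sum_Q\nu_Q\big(2\psi_Q(q)-\psi_Q(2q)\big)\le4\eta\sum_Q\nu_Q\psi_Q(q)+Cq\widetilde Z_{t/2}\,e^{\lambda t/2}.$$
The last term tends to zero by (3.6) and (3.8). Since $\eta$ is arbitrary, $\Delta\to0$ in probability.

Let $n_i$ be the sizes of the families. Let $C_Q'$ be the sum of $1-e^{-qn_i}$ over the families in $Q$. Condition on $\mathcal G$ and the environment. The $C'_Q$ are then independent, with means $(1+o(1))\nu_Q\psi_Q(q)$. Since $2(1-e^{-x})-(1-e^{-2x})=(1-e^{-x})^2$, the conditional variances satisfy
$$\sum_Q\operatorname{Var}(C'_Q)=E\sum_i(1-e^{-qn_i})^2\le2\Delta.$$
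It follows that $\max_iqn_i\to0$, so $qC_Q=(1+o(1))C_Q'$ uniformly in $Q$. It also follows that
$$\sup_Q\big|qC_Q-\nu_Q\psi_Q(q)\big|+\Big|q\sum_QC_Q-\sum_Q\nu_Q\psi_Q(q)\Big|\to0$$
in probability. Together with Step 2 and (3.5), this proves the proposition. $\square$

## 4 Proof of Theorem 1.4

By (3.1) and Lemmas 3.2 and 3.3, almost surely $U_t=\exp\{\lambda t-t^{\gamma+o(1)}\}$. So $G<\infty$.

Let $\widetilde u_s$ be $e^{-\lambda s}$ times the mass of the paths on $[0,s]$ that stay in $B_0$ and make no long jump. For fixed $s$, $\widetilde u_s\uparrow e^{-\lambda s}U_s$ as $t\to\infty$. Put
$$F_Q(s):=e^{-\lambda s}\langle\mathbf 1,e^{sH_Q}\mathbf 1\rangle.$$
By Lemma 3.4 and (H1),$$e^{-\lambda t}m_t(Q)=\nu_Q\int_0^{t/2}\widetilde u_s\,F_Q(t-s)\,ds+\text{error}_Q,\tag{4.1}$$
where $\sum_{Q\in\mathcal Q}|\text{error}_Q|=o(e^{-\lambda t}U_t)$ in probability. The mass outside the blocks of $\mathcal Q$ is negligible as well.

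By the spectral theorem, $F_Q$ is non-increasing and log-convex, with $F_Q(0)=L^d$. Put $f_t:=\exp(-t^{\gamma+\varepsilon/2})$. For $s\le t/2$,
$$F_Q(t)\le F_Q(t-s)\le F_Q(t)^{1-s/t}L^{ds/t}\le(F_Q(t)+f_t)\exp\{2st^{\gamma-1+\varepsilon/2}\}.$$

When $B_0$ has no good site, Lemmas 2.1 and 3.1(3) give $\widetilde u_s\le C(1+s)^C\exp\{-st^{\gamma-1+\varepsilon}\}$. Take the geometric mean of this bound and the bound $\widetilde u_s\le e^{-\lambda s}U_s$. For large $t$ we obtain
$$\widetilde u_s\exp\{2st^{\gamma-1+\varepsilon/2}\}\le C(1+s)^C(e^{-\lambda s}U_s)^{1/2},$$
and the right side is integrable. By dominated convergence, the integral in (4.1) lies between $(G-o(1))F_Q(t)$ and $(G+o(1))(F_Q(t)+f_t)$, uniformly in $Q$. Since $f_t=o(e^{-\lambda t}U_t)$, in probability
$$\sum_{Q\in\mathcal Q}\big|m_t(Q)-G\nu_Qe^{\lambda t}F_Q(t)\big|=o(U_t).\tag{4.2}$$

Define
$$b_t:=e^{\lambda t}\Big(c_\theta L^{-d}\,\mathbf E\big[F_Q(t)^\theta\big]\Big)^{1/\theta},\qquad Y_Q:=e^{\lambda t}F_Q(t)/b_t .$$
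The first part of Lemma 3.6 and (4.2) show that $U_t/b_t$ is bounded in probability. So $b_t\ge y_t$ for large $t$. Since $e^{\lambda t}F_Q(t)\le L^de^{t\lambda(Q)}$, the event $\{Y_Q>1\}$ forces $Q$ to contain a good site. By (3.3), the second part of Lemma 3.6 applies.

The $Y_Q$ are independent of the environment in $B_0$, and $B_0$ increases to $\mathbb Z^d$. Their limit is therefore independent of $G$. Now (4.2) gives $U_t/b_t\overset d\to GS$, jointly with the Poisson–Dirichlet limit for the ranked values of $m_t(Q)/U_t$. Lemma 3.4 passes from blocks to balls, as in the proof of Theorem 1.3. $\square$

## 5 Front position of the Fisher–KPP equation

By the branching property, $u(t,x):=\mathbb P_x(M_t\ge0)$ solves
$$\partial_tu=\mathcal Au+\beta(x)u(1-u),\qquad u(0,x)=\mathbf 1_{\{x_1\ge0\}}.$$

**Proposition 5.1.** *Assume (H1) and (H2), and let $\delta>0$. Put $r_t^\pm:=e^{(\lambda\pm\delta)t/\alpha}$. Then*
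$$\sup_{x_1\le-r_t^+}\mathbf Eu(t,x)\to0,\qquad\inf_{x_1\ge-r_t^-}\mathbf Eu(t,x)\to1.$$
*Under (H3), the same holds with $r_t^\pm:=\exp\{(\lambda t-t^{\gamma\mp\delta})/\alpha\}$.*

**Proof.** By stationarity, $\mathbf Eu(t,x)=\mathbf P(M_t\ge-x_1)$. The first statement follows from Theorem 1.1(1) and Corollary 1.2. The second follows from Theorem 1.3(1). $\square$

Thus, at typical sites, the exponential rate of the front is determined by the top of the spectrum in every bounded ergodic medium. Under (H3), the front lags behind $e^{\lambda t/\alpha}$ by the factor $\exp(t^{\gamma+o(1)})$.

## References

[1] G. Ben Arous, S. Molchanov and A. F. Ramírez. Transition from the annealed to the quenched asymptotics for a random walk on random obstacles. *Ann. Probab.* **33** (2005).

[2] A. Bhattacharya, R. S. Hazra and P. Roy. Point process convergence for branching random walks with regularly varying steps. *Ann. Inst. Henri Poincaré Probab. Stat.* **53** (2017).

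[3] M. Biskup and W. König. Long-time tails in the parabolic Anderson model with bounded potential. *Ann. Probab.* **29** (2001).

[4] M. Biskup, W. König and R. S. dos Santos. Mass concentration and aging in the parabolic Anderson model with doubly-exponential tails. *Probab. Theory Related Fields* **171** (2018).

[5] X. Cabré, A.-C. Coulon and J.-M. Roquejoffre. Propagation in Fisher–KPP type equations with fractional diffusion in periodic media. *C. R. Math. Acad. Sci. Paris* **350** (2012).

[6] X. Cabré and J.-M. Roquejoffre. The influence of fractional diffusion in Fisher–KPP equations. *Comm. Math. Phys.* **320** (2013).

[7] J. Černý and F. Dalessi. Tightness of the maximum of branching random walk in random environment and zero-crossings of solutions to discrete parabolic differential equations. arXiv:2601.09214.

[8] F. M. Dekking and B. Host. Limit distributions for minimal displacement of branching random walks. *Probab. Theory Related Fields* **90** (1991).

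[9] J. Ding and C. Xu. Localization for random walks among random obstacles in a single Euclidean ball. *Comm. Math. Phys.* **375** (2020).

[10] M. D. Donsker and S. R. S. Varadhan. On the number of distinct sites visited by a random walk. *Comm. Pure Appl. Math.* **32** (1979).

[11] R. Durrett. Maxima of branching random walks. *Z. Wahrsch. Verw. Gebiete* **62** (1983).

[12] P. Dyszewski and N. Gantert. The extremal point process for branching random walk with stretched exponential displacements. arXiv:2212.06639.

[13] J. Gärtner and W. König. Moment asymptotics for the continuous parabolic Anderson model. *Ann. Appl. Probab.* **10** (2000).

[14] J. Gärtner and A. Schnitzler. Stable limit laws for the parabolic Anderson model between quenched and annealed behaviour. *Ann. Inst. Henri Poincaré Probab. Stat.* **51** (2015).

[15] K. Kaleta and K. Pietruska-Pałuba. The quenched asymptotics for nonlocal Schrödinger operators with Poissonian potentials. *Potential Anal.* **52** (2020).

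[16] J. F. C. Kingman and S. Orey. Ratio limit theorems for Markov chains. *Proc. Amer. Math. Soc.* **15** (1964).

[17] W. König. *The Parabolic Anderson Model*. Birkhäuser, 2016.

[18] W. König, H. Lacoin, P. Mörters and N. Sidorova. A two cities theorem for the parabolic Anderson model. *Ann. Probab.* **37** (2009).

[19] R. LePage, M. Woodroofe and J. Zinn. Convergence to a stable distribution via order statistics. *Ann. Probab.* **9** (1981).

[20] S. Molchanov and H. Zhang. The parabolic Anderson model with long range basic Hamiltonian and Weibull type random potential. In *Probability in Complex Physical Systems*, Springer, 2012.

[21] M. Ortgiese and M. I. Roberts. One-point localization for branching random walk in Pareto environment. *Electron. J. Probab.* **22** (2017).

[22] J. Pitman and M. Yor. The two-parameter Poisson–Dirichlet distribution derived from a stable subordinator. *Ann. Probab.* **25** (1997).

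[23] Y.-X. Ren, R. Song and R. Zhang. Weak convergence of the extremes of branching Lévy processes with regularly varying tails. arXiv preprint, October 2022.

[24] Y. Shiozawa. Maximal displacement of branching symmetric stable processes. arXiv:2106.15215.

[25] B. Simon. Brownian motion, $L^p$ properties of Schrödinger operators and the localization of binding. *J. Funct. Anal.* **35** (1980).
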